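\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\Large\bf Localisation of the Galilean symmetry and the minimal dynamical
realisation of Newton-Cartan gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cartan's geometric form of Newtonian gravity is a century old, and its spacetime
can be obtained by localising the Galilean symmetry of nonrelativistic matter. The
localisation does not supply the gravitational field equations. We determine what
is needed for them to follow from a local gauge invariant action, of any derivative
order, in $d\geq3$ space dimensions. The gauge fields alone never suffice, even with
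torsion and an independent connection: if flat spacetime is a solution, so is every
plane symmetric Newtonian potential, harmonic or not. At least $(d+1)(d+2)/2$
further field components are required, which is ten in four dimensional spacetime.
If there are exactly this many, they form a contravariant symmetric tensor whose
leading coupling is to the Ricci tensor. With absolute time the bound is attained.
\end{abstract}

\section{Introduction}

The theories of gravitation of Newton and of Einstein can both be stated in terms of
curved spacetime. In Einstein's theory the geometry comes with an action that needs
no field besides the metric. For Newton's theory the geometry was found by Cartan
\cite{Cartan}. It consists of a clock form $\tau_\mu$, a degenerate spatial metric
$h^{\mu\nu}$ and a compatible connection, and Poisson's equation becomes
\begin{equation}
R_{\mu\nu}=4\pi G\rho\,\tau_\mu\tau_\nu .
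\label{NC}
\end{equation}
No action of comparable economy is known for this equation.

The gauge approach of Utiyama, Kibble and Sciama \cite{UKS} reaches relativistic
gravity in two steps. First the Poincar\'e symmetry of a matter theory is localised,
which produces a vierbein and a connection. Then these fields are given an action of
their own.

For the Galilei group the first step is well developed. Newton-Cartan geometry was
related to the centrally extended Galilei (Bargmann) group in \cite{DK,PLP,ABPR}.
Banerjee, Mitra and Mukherjee \cite{BMM} obtained it directly by localising the
symmetry of a matter field theory, with no relativistic input. Torsion was included
in \cite{Jensen,GPR,BM,FHHO}. In the construction of \cite{BMM} the geometry remains
an external background.

The second step has proved harder. Variational principles were proposed by Goenner
\cite{Goenner} and, with multiplier fields, by Christian \cite{Christian}. In $2+1$
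dimensions there are Chern-Simons actions \cite{PS,BR,HLO}. In several limits of
relativistic theories, Poisson's equation is the one equation that the limiting
action fails to produce \cite{BGR}. The work closest to ours is that of Hansen,
Hartong and Obers \cite{HHO}; see also section 5.5 of \cite{HOO}. They showed that in
the null reduction of Einstein's equations mass sources torsion. They concluded that
Bargmann symmetry is unsuitable, and constructed an action based on a different
algebra. Their argument concerns particular second order equations. It leaves open
whether higher derivatives, an independent connection or a few more fields could
cure the problem. What, then, is the smallest extension of the localised Galilean
theory in which the geometry obeys Newtonian field equations?

We answer this question in $d\geq3$ space dimensions for all smooth local
Lagrangians of the class defined in section 2. They may have any finite order and
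need not be polynomial. The results are as follows.
\begin{enumerate}
\item No action for the gauge fields implies Laplace's equation in empty space, and
the linearised equations admit no mass source. This remains true after adding any
number of massive fields, scalars, spinors, vectors or differential forms (Theorem
\ref{nogo}).
\item An action that does imply Laplace's equation has at least $(d+1)(d+2)/2$
further field components. If it has exactly this many, they form a symmetric tensor
$\lambda^{\mu\nu}$ (Theorem \ref{bound}).
\item In that case the leading coupling of $\lambda^{\mu\nu}$ to the geometry is
necessarily $\lambda^{\mu\nu}R_{\mu\nu}$ (Theorem \ref{ricci}).
\item With absolute time, which is the setting of \cite{BMM}, the bound is attained
(Theorem \ref{sharp}).
\end{enumerate}
To our knowledge the first three statements are new. The fourth uses the familiar
device of a multiplier and serves to show that the bound cannot be raised. Our main
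tool is a Galilean version of Penrose's limit \cite{Penrose}. The first statement is
a relative of the fact that plane waves solve higher derivative gravity \cite{HS},
although the relativistic reasoning does not carry over, as we explain in section
3.7.

Section 2 recalls the localisation and defines the class of actions. Section 3
contains the results and their derivations. Section 4 concludes.

\section{Localisation of Galilean Symmetry}

We summarise the outcome of the localisation of \cite{BMM} in the form it takes in
\cite{ABPR,Jensen,GPR}. Spacetime has dimension $d+1$, with $d\geq3$. Let
$H=SO(d)\ltimes\mathbb{R}^d$ be the group of rotations and boosts. The compensating
fields are a coframe
\begin{equation}
\tau=\Lambda_\mu{}^0dx^\mu,\qquad e^a=\Lambda_\mu{}^adx^\mu\quad(a=1,\dots,d),
\end{equation}
a one-form $m$ which gauges the mass, and an $H$ connection $\omega$. Local rotations
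act on the index $a$. A local boost $v^a$ and a $U(1)$ transformation $\sigma$ act as
\begin{equation}
\tau\to\tau,\qquad e^a\to e^a+v^a\tau,\qquad
m\to m+v^ae^a+\tfrac12v^2\tau+d\sigma .
\label{gauge}
\end{equation}
The spatial metric is $h^{\mu\nu}=e_a^\mu e_a^\nu$ and the volume form is
$\vol=\tau\wedge e^1\wedge\dots\wedge e^d$.

In \cite{BMM} one has $\tau=dt/\theta(t)$, which a reparametrisation of time brings
to $\tau=dt$. For such a clock the vanishing of the field strengths of $e^a$ and $m$
determines a unique connection $\omega(e,m)$. It is gauge covariant and depends
smoothly on $e,m$ and their first derivatives \cite{ABPR}. In coordinates with
$x^0=t$ the corresponding Newton-Cartan connection is \cite{HHO}
\begin{equation}
\begin{split}
\Gamma^\rho_{\mu\nu}&=\tfrac12h^{\rho\sigma}\left(\partial_\mu\bar h_{\nu\sigma}
+\partial_\nu\bar h_{\mu\sigma}-\partial_\sigma\bar h_{\mu\nu}\right),\\
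\bar h_{\mu\nu}&=e^a_\mu e^a_\nu-\tau_\mu m_\nu-\tau_\nu m_\mu .
\end{split}
\label{Gamma}
\end{equation}
We write $R_{\mu\nu}$ for its Ricci tensor and $R=h^{\mu\nu}R_{\mu\nu}$.

We consider all theories with the following three properties.
\begin{itemize}
\item[(A)] The fields are $\tau,e^a,m,\omega$ and extra fields $u$, whose frame
components lie in a finite dimensional real representation $U$ of $H\times U(1)$.
For spinors, $H$ is replaced by its double cover. The clock may be fixed
($\tau=dt$), twistless ($\tau\propto dt$) or free.
\item[(B)] The Lagrangian is a smooth function of the fields and finitely many of
their derivatives. It is invariant, up to a total derivative, under local $H$ and
$U(1)$ transformations and under the orientation preserving diffeomorphisms that
respect the condition on the clock.
\item[(C)] Flat empty spacetime, $\tau=dt$, $e^a=dx^a$, $m=\omega=u=0$, is a
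solution.
\end{itemize}
Second order formulations are included, since the Lagrangian need not depend on
$\omega$. Chern-Simons terms and further symmetries are allowed.

We call a configuration \emph{empty} if $\tau=dt$, $\omega=\omega(e,m)$ and $u=0$.
It is then specified by $e^a$ and $m$. The \emph{Newtonian spacetime} $\N(\Phi)$ with
potential $\Phi(t,\mathbf{x})$ is the empty configuration
\begin{equation}
e^a=dx^a,\qquad m=\Phi\,dt .
\end{equation}
Its only nonzero connection coefficients are $\Gamma^i_{00}=\partial_i\Phi$, and
$R_{\mu\nu}=\Delta\Phi\,\tau_\mu\tau_\nu$. A theory of Newtonian gravity must at the
least reject $\N(\Phi)$ when $\Delta\Phi\neq0$.

\section{Dynamical Construction of Newton-Cartan Gravity}

We shall evaluate the field equations on empty configurations. The equations
themselves are the full ones, obtained by varying all the fields in (A), including
the clock when it is not fixed.

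\subsection{Structure of the Field Equations}

Express the variations of the fields in frame components and write
\begin{equation}
\delta S=\int\vol\,\langle\E,\delta(\text{fields})\rangle .
\end{equation}
Total derivatives do not contribute to $\E$. By (B), therefore, $\E$ is a smooth
function of finitely many derivatives of the fields, is a scalar under
diffeomorphisms, and transforms linearly under local $H$ and $U(1)$ transformations.
It takes values in a representation $M\oplus U^*$, where $M$ is dual to the
variations of $\tau,e^a,m,\omega$.

A constant $U(1)$ transformation and a rotation by $2\pi$ leave every empty
configuration unchanged. On such configurations the equations of massive, that is
$U(1)$ charged, fields and of fields of half-integer spin thus hold automatically. We
discard these fields, and \emph{from now on $U$ denotes the massless integer spin part
of the extra fields}.

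Let $K_a$ be the boost generators in a finite dimensional representation of $H$, and
put $K_v=v^aK_a$. The $K_a$ commute. They are nilpotent, because their joint
eigenvalues form a finite rotation invariant subset of $\mathbb{C}^d$, which must be
$\{0\}$. We call the representation \emph{inert} if
\begin{equation}
K_1^4=0\qquad\text{and}\qquad K_2y=0\ \Longrightarrow\ K_1^2y=0
\quad\text{for every vector }y .
\label{inert}
\end{equation}
Direct sums of inert representations are inert. We now show that $M$ is inert.

Let $V$ be the vector representation, with basis $f_0,f_a$, and let $W$ be the
representation with basis $w_0,w_a,w_*$. The nonzero actions of the boosts are
\begin{equation}
K_af_0=f_a,\qquad K_aw_0=w_a,\qquad K_aw_b=\delta_{ab}w_* .
\end{equation}

First let $X$ be any representation with $K_aK_b=0$. It is obviously inert, and so is
$V\otimes X$. Indeed $K_1^3=0$ on $V\otimes X$. If $y=f_0\otimes x_0+f_a\otimes x_a$
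is killed by $K_2$, the coefficient of $f_2$ gives $x_0=-K_2x_2$, and hence
\begin{equation}
K_1^2y=2f_1\otimes K_1x_0=0 .
\end{equation}
The equation of $\omega$ lies in $V\otimes X$ with $X$ the dual of the Lie algebra of
$H$, on which $K_aK_b=0$. So this part of $M$ is inert.

Next, by (\ref{gauge}) the combination $\tau w_0+e^aw_a+mw_*$ transforms under a
boost by $\exp K_v$. The invariant form $e^ae^a-2\tau m$ identifies $W$ with its dual.
For a free clock the equations of $\tau,e^a,m$ therefore lie in $V\otimes W$. For a
twistless clock they lie in its quotient by the span of the $f_a\otimes w_*$, and for
a fixed clock in its quotient by $V\otimes w_*$.

Give $f_0,w_0$ degree 0, give $f_a,w_a$ degree 1 and give $w_*$ degree 2. Each $K_a$
raises the degree by one, and the top degree is 3. Hence $K_1^4=0$, and the
implication in (\ref{inert}) needs checking only in degrees 0 and 1. In degree 0,
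$K_2(f_0\otimes w_0)\neq0$ in all three cases. In degree 1 there is nothing to check
for the two quotients, which have no vectors of degree 3. For $V\otimes W$ we have
\begin{equation}
K_2\left(p^af_a\otimes w_0+q^af_0\otimes w_a\right)
=p^af_a\otimes w_2+q^af_2\otimes w_a+q^2f_0\otimes w_* .
\end{equation}
If this vanishes then $q^2=0$, then $q^a=0$ for $a\neq2$, and finally $p^a=0$. Thus
$M$ is inert in every case.

We call extra fields \emph{passive} if the dual of their representation is inert. By
the first argument above, scalars, vectors, spatial tensors and differential forms of
any degree are passive, and so are one-forms with values in any of these.

\subsection{Newtonian Spacetimes as Limits of Boosted Geometries}

Our next step is to obtain Newtonian spacetimes by boosting geometries that are almost
flat. Let $x_\perp=(x^2,\dots,x^d)$. Consider a family of empty configurations
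$B_\epsilon$, $\epsilon>0$, of the form
\begin{equation}
e^1=q\,dx^1,\quad q=\sqrt{1-2\epsilon\Phi_\epsilon},\qquad
e^A=(E_\epsilon)^A{}_B\,dx^B,\qquad m=0,
\label{family}
\end{equation}
where $A,B=2,\dots,d$, and $\Phi_\epsilon,E_\epsilon$ depend only on $t$ and
$x_\perp$. Assume that $\Phi_\epsilon\to\Phi$ and $E_\epsilon\to1$ as $\epsilon\to0$,
locally uniformly with all derivatives. Put $y_\epsilon=\E[B_\epsilon]$. This function
is independent of $x^1$. Since $B_\epsilon$ tends to flat spacetime, (C) gives
$y_\epsilon\to0$.

For a constant $c$, perform in turn the substitution $x^1\to x^1-ct$, the boost
$v^1=c$, and the $U(1)$ transformation $\sigma=-cx^1+\frac12c^2t$. The $e^A$ are
unchanged, and (\ref{gauge}) gives
\begin{equation}
e^1=q\,dx^1+c(1-q)\,dt,\qquad m=-c(1-q)\,dx^1+c^2(1-q)\,dt .
\label{boosted}
\end{equation}
By covariance, the value of $\E$ on (\ref{boosted}) is $\exp(cK_1)y_\epsilon$. Now
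take $c=s/\sqrt\epsilon$ with $s$ fixed. As $(1-q)/\epsilon\to\Phi$, the configuration
(\ref{boosted}) converges with all derivatives to $\N(s^2\Phi)$. The limit is the same
for $s$ and $-s$. Averaging over the two signs, we obtain at every point
\begin{equation}
\E[\N(s^2\Phi)]=\lim_{\epsilon\to0}\
\sum_{n\geq1}\frac{s^{2n}}{(2n)!\,\epsilon^n}\,K_1^{2n}y_\epsilon .
\label{limit}
\end{equation}
The sum is finite, and the term $n=0$ has been dropped because $y_\epsilon\to0$.

Equation (\ref{limit}) holds separately in each direct summand of $M\oplus U^*$. Let
\begin{equation}
\E'(\Phi)=\frac{d}{dr}\E[\N(r\Phi)]\Big|_{r=0}
\end{equation}
be the linearisation, a linear differential operator on $\Phi$ with constant
coefficients. We draw two consequences for a given summand and a given point.
\begin{itemize}
\item[(I)] If $\E[\N(\Phi)]\neq0$, then $K_1^2y_\epsilon\neq0$ for all small
$\epsilon$.
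\item[(II)] If $K_1^4=0$ on the summand, then $\E[\N(\Phi)]=\E'(\Phi)$.
\end{itemize}
The first is immediate. For the second, only the term $n=1$ survives in
(\ref{limit}), so that $\E[\N(r\Phi)]=r\,\E[\N(\Phi)]$ for $r\geq0$.

We shall also use the following observation.
\begin{itemize}
\item[(III)] If $e^j=dx^j$ for some $j\geq2$, and $x^j$ and $dx^j$ occur nowhere else
in (\ref{family}), then $K_jy_\epsilon=0$.
\end{itemize}
Indeed, the three transformations above, applied in the direction $x^j$, give
(\ref{boosted}) with $q=1$ and so leave $B_\epsilon$ unchanged. Hence
$\exp(cK_j)y_\epsilon=y_\epsilon$ for all $c$.

\subsection{The Gauge Fields Do Not Determine the Newtonian Potential}

\begin{theorem}
\label{nogo}
In a theory satisfying (A)--(C), the components of $\E$ in any inert direct summand
of $M\oplus U^*$ have the following properties.
\begin{itemize}
\item[(a)] They vanish on $\N(\Phi)$ whenever $\Phi$ is independent of two Cartesian
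coordinates.
\item[(b)] Their linearisation $\E'(\Phi)$ vanishes for every $\Phi$.
\end{itemize}
In particular, if all fields in $U$ are passive, then $\N(\Phi)$ is an exact solution
for every smooth function $\Phi(t,x^3,\dots,x^d)$.
\end{theorem}

To prove (a), rotate the axes so that $\Phi$ is independent of $x^1$ and $x^2$, and
take $\Phi_\epsilon=\Phi$, $E_\epsilon=1$ in (\ref{family}). By (III),
$K_2y_\epsilon=0$. On an inert summand it follows that $K_1^2y_\epsilon=0$, and (I)
gives $\E[\N(\Phi)]=0$.

Since $d\geq3$, part (a) applies to all multiples of $\cos(\nu t+\mathbf{k\cdot x})$
and $\sin(\nu t+\mathbf{k\cdot x})$, for every $\nu$ and $\mathbf{k}$. The symbol of
$\E'$ therefore vanishes identically, which proves (b). The last assertion follows
because $M$ is inert.

So a theory with only the gauge fields and passive fields admits $\Phi=(x^3)^2$ in
empty space, and does not imply Laplace's equation.

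Such a theory also cannot be sourced by a weak distribution of mass. Let $Q$ be the
full linearised operator at flat spacetime, acting on arbitrary perturbations
$\varphi$ of all the fields. It is formally self-adjoint, being the Hessian of the
action at a solution. Let $\varphi_\Phi$ be the perturbation tangent to $\N(r\Phi)$,
with $\Phi$ of compact support. Part (b) says that $Q\varphi_\Phi=0$. Suppose that
$Q\varphi+J=0$, where the source $J$ couples to the potential through
$\int\langle J,\varphi_\Phi\rangle=-\int\rho\,\Phi$. Then
\begin{equation}
\int\rho\,\Phi=\int\langle Q\varphi,\varphi_\Phi\rangle
=\int\langle Q\varphi_\Phi,\varphi\rangle=0
\end{equation}
for all such $\Phi$, so $\rho=0$. This agrees with the example of \cite{HHO}, where
$\rho$ is equated to an expression quadratic in the torsion.

\subsection{The Minimal Extension of the Galilean Gauge Theory}

We now find how many extra fields are needed. It is enough to ask that the theory
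reject two potentials,
\begin{equation}
\Phi_p=\tfrac12\kappa\left[(x^2)^2+\dots+(x^p)^2\right],\qquad p=d-1,\ d,
\label{test}
\end{equation}
for some $\kappa>0$. Neither is harmonic, since $\Delta\Phi_p=(p-1)\kappa$. Put
\begin{equation}
n_d=\tfrac12(d+1)(d+2).
\end{equation}

\begin{theorem}
\label{bound}
Suppose that a theory satisfies (A)--(C) and that neither $\N(\Phi_{d-1})$ nor
$\N(\Phi_d)$ is a solution. Write $U=U_0\oplus U_1$, where $U_0$ is any passive
summand, possibly zero. Then $\dim U_1\geq n_d$. If $\dim U_1=n_d$, then
$U_1\simeq S^2V$, the representation of a contravariant symmetric tensor.
\end{theorem}

The proof has a geometric part and an algebraic part. Put $X=U_1^*$.

For the geometric part, let $B_\epsilon$ be the static empty configuration with $m=0$
whose space is $S^p\times\mathbb{R}^{d-p}$, the sphere having curvature
$\kappa\epsilon$. In Fermi coordinates about a great circle, the metric of the sphere
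is
\begin{equation}
\cos^2\!\big(\sqrt{\kappa\epsilon}\,r\big)(dx^1)^2+dr^2
+\frac{\sin^2(\sqrt{\kappa\epsilon}\,r)}{\kappa\epsilon}\,d\Omega_{p-2}^2,
\qquad r^2=(x^2)^2+\dots+(x^p)^2 .
\end{equation}
In the Cartesian coordinates $x^A$ its components are smooth in $(\epsilon,x)$ and are
Euclidean at $\epsilon=0$. Taking $E_\epsilon$ to be the symmetric square root of the
transverse metric, we obtain a family (\ref{family}) with
\begin{equation}
\Phi_\epsilon=\frac{\sin^2(\sqrt{\kappa\epsilon}\,r)}{2\epsilon}\ \longrightarrow\
\Phi_p .
\end{equation}

The summand $M\oplus U_0^*$ is inert. By (II) and Theorem \ref{nogo}(b), the
components of $\E[\N(\Phi_p)]$ in this summand vanish. Since $\N(\Phi_p)$ is not a
solution, its component in $X$ is nonzero at some point $P$. By (I), for small
$\epsilon$ the component of $y_\epsilon(P)$ in $X$ is not killed by $K_1^2$.

This vector is fixed by the differential of every orientation preserving isometry of
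space that fixes $P$, because such an isometry, combined with a local rotation,
preserves $B_\epsilon$. For $p=d$ these differentials fill out $SO(d)$. For $p=d-1$
they fill out the subgroup $L=S(O(d-1)\times O(1))$ preserving the $x^d$ axis, and
(III) applies with $j=d$. We conclude that $X$ contains vectors $y$ and $z$ such that
\begin{align}
&y\ \text{is fixed by }SO(d), && K_1^2y\neq0,\label{y}\\
&z\ \text{is fixed by }L, && K_dz=0,\quad K_1z\neq0.\label{z}
\end{align}

For the algebraic part we assume $\dim X\leq n_d$ and show that $X\simeq S^2V^*$. We
use the standard facts on spherical harmonics \cite{SW}. The real irreducible
representations of $SO(d)$ with a nonzero vector fixed by $SO(d-1)$ are the spaces
$\Harm_l$ of homogeneous harmonic polynomials of degree $l$. The fixed vector is unique
up to scale and has parity $(-1)^l$ in $x^d$, so it is fixed by $L$ only for even $l$.
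The dimension of $\Harm_l$ increases strictly with $l$, and $\dim\Harm_2=n_d-d-2$.

By (\ref{y}), $X$ contains a trivial representation of $SO(d)$, spanned by $y$, and a
vector representation $A\simeq\mathbb{R}^d$, spanned by the $K_ay$. The vector $z$ is
not rotation invariant, for otherwise $K_dz=0$ would imply $K_1z=0$. So $X$ also
contains some $\Harm_l$ with $l\geq2$ even. These three pieces have total dimension
$n_d-1$ if $l=2$, and more than $n_d$ if $l\geq4$. Hence, under rotations,
\begin{equation}
X=T\oplus A\oplus B,
\end{equation}
where $B\simeq\Harm_2$ is the space of traceless symmetric matrices and $T$ is trivial,
of dimension 1 or 2.

Consider the rotation invariant subspaces $X^0=X$, $X^{j+1}=\sum_aK_aX^j$. They
decrease to zero by nilpotency. Each of $A$ and $B$ occurs only once in $X$, and so is
contained in $X^j$ up to a last value of $j$. If $K_v$ has a nonzero component from one
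of them to the other, or to itself, this last value is strictly larger for the target.
So there is no component $A\to A$ or $B\to B$, and the components $A\to B$ and
$B\to A$ are not both nonzero. Rotation covariance now fixes the action on $t\in T$,
$b\in B$ and $a\in A$ to be
\begin{equation}
K_vt=\alpha(t)\,v,\qquad K_vb=\beta\,bv,\qquad
K_va=(v\cdot a)\,t_*+\gamma\,(v\otimes a)_0 .
\label{action}
\end{equation}
Here $\alpha$ is a linear form on $T$, $t_*$ is an element of $T$, $(\ )_0$ denotes the
traceless symmetric part, and the constants obey $\beta\gamma=0$.

The group $L$ fixes no nonzero vector of $A$. Thus $z=t+b$ and
$K_vz=\alpha(t)v+\beta\,bv$. If $\beta=0$, then $K_dz=0$ gives $\alpha(t)=0$ and hence
$K_1z=0$, contrary to (\ref{z}). So $\beta\neq0$ and $\gamma=0$. It follows that
\begin{equation}
K_1^{2n}y=\alpha(y)\,\alpha(t_*)^{n-1}\,t_*\qquad(n\geq1).
\end{equation}
By (\ref{y}), $\alpha(y)\neq0$ and $t_*\neq0$. By nilpotency, $\alpha(t_*)=0$. Therefore
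$y$ and $t_*$ are independent, $\dim T=2$ and $\dim X=n_d$.

Finally, rescale so that $\alpha(y)=\beta=1$, and associate with the vector
$\xi y+b+a+\eta t_*$ the symmetric array
\begin{equation}
S_{ij}=\xi\delta_{ij}+b_{ij},\qquad S_{0i}=-a_i,\qquad S_{00}=2\eta .
\end{equation}
Then (\ref{action}) reads $\delta S_{ij}=0$, $\delta S_{0i}=-S_{ij}v^j$ and
$\delta S_{00}=-2v^iS_{0i}$. This is the transformation of the frame components of a
covariant symmetric tensor under (\ref{gauge}). Thus $X\simeq S^2V^*$, and Theorem
\ref{bound} is proved.

\subsection{Emergence of the Newton-Cartan Field Equation}

The hypothesis of Theorem \ref{bound} involves only two potentials. In the minimal case
it already singles out the Ricci tensor. Denote the field in $U_1\simeq S^2V$ by
$\lambda^{\mu\nu}$, its equation by $\E_{\mu\nu}$, and put
$\chi=\lambda^{\mu\nu}\tau_\mu\tau_\nu$.

\begin{theorem}
\label{ricci}
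In Theorem \ref{bound}, let $\dim U_1=n_d$. After an invertible linear redefinition of
$\lambda^{\mu\nu}$, the expression $\E_{\mu\nu}$ on empty configurations, linearised
about flat spacetime, equals the linearised $R_{\mu\nu}$ plus terms with at least three
derivatives.
\end{theorem}

Since $\E$ vanishes on flat spacetime, its linearisation is invariant under linearised
gauge transformations. Invariance under local rotations and boosts makes it a constant
coefficient operator on $k_{\mu\nu}=\delta\bar h_{\mu\nu}$. Spatial diffeomorphisms
$\zeta_i$ and $U(1)$ transformations $\zeta_0=-\sigma$ combine into
\begin{equation}
\delta k_{\mu\nu}=\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu
\end{equation}
with $\zeta_\mu$ arbitrary. These are the gauge transformations of linearised general
relativity. As in that theory, an invariant operator has no part of order 0 or 1, and
its part $\E^{(2)}_{\mu\nu}$ of order 2 is a linear function of
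\begin{equation}
r_{\mu\nu\rho\sigma}=\tfrac12\left(\partial_\nu\partial_\rho k_{\mu\sigma}
+\partial_\mu\partial_\sigma k_{\nu\rho}-\partial_\mu\partial_\rho k_{\nu\sigma}
-\partial_\nu\partial_\sigma k_{\mu\rho}\right).
\end{equation}
From (\ref{Gamma}), $R_{\mu\nu}=r_{i\mu i\nu}$ at this order.

Global rotations and boosts act tensorially on $k_{\mu\nu}$ and preserve the number of
derivatives, so $\E^{(2)}_{\mu\nu}$ is covariant under them. In particular
$\E^{(2)}_{00}$ is rotation invariant. The contractions $\varepsilon_{ijk}r_{0ijk}$ for
$d=3$ and $\varepsilon_{ijkl}r_{ijkl}$ for $d=4$ vanish by the cyclic identity. The only
invariants left are $r_{i0i0}$ and $r_{ijij}$, so $\E^{(2)}_{00}=c_1R_{00}+c_2R$.

The tensor $\E^{(2)}_{\mu\nu}-c_1R_{\mu\nu}-c_2R\,\tau_\mu\tau_\nu$ then has vanishing
$00$ component in every boosted frame. Its contraction with two copies of any vector
$(1,v^a)$ is zero, and hence
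\begin{equation}
\E^{(2)}_{\mu\nu}=c_1R_{\mu\nu}+c_2R\,\tau_\mu\tau_\nu .
\end{equation}

On $S^2V^*$ we have $K_1^4=0$. By (II), and because $\Phi_d$ is quadratic,
\begin{equation}
\E_{\mu\nu}[\N(\Phi_d)]=c_1\,\Delta\Phi_d\,\tau_\mu\tau_\nu .
\end{equation}
All other components of $\E[\N(\Phi_d)]$ vanish, as we saw in section 3.4, so
$c_1\neq0$. The redefinition $\tilde\lambda^{\mu\nu}=c_1\lambda^{\mu\nu}+c_2\chi h^{\mu\nu}$
is therefore invertible. It gives
$\lambda^{\mu\nu}\E^{(2)}_{\mu\nu}=\tilde\lambda^{\mu\nu}R_{\mu\nu}$, which proves
Theorem \ref{ricci}.

\subsection{Realisation of the Minimal Theory}

It remains to show that $n_d$ components are enough. Take $\tau=dt$ and
$\omega=\omega(e,m)$. Let $S_{\rm m}[\psi;e,m]$ be a localised action of massive matter
fields, at least quadratic in $\psi$. Its mass density is defined by
$\delta S_{\rm m}=-\int\vol\,\rho\,\phi$ under $\delta m=\phi\,dt$. Consider
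\begin{equation}
S=\int\vol\left(\lambda^{\mu\nu}R_{\mu\nu}
+2\pi G\,h^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi\right)+S_{\rm m}.
\label{minimal}
\end{equation}
This action satisfies (A)--(C), with $U=S^2V$.

\begin{theorem}
\label{sharp}
Every solution of (\ref{minimal}) obeys (\ref{NC}) and the matter equations of
$S_{\rm m}$. Conversely, every geometry with $R_{\mu\nu}=0$ gives a solution with
$\psi=\lambda=0$. For $d=3$, every solution of (\ref{NC}) and the matter equations
extends locally to a solution of (\ref{minimal}).
\end{theorem}

The matter equations are unchanged, since $\lambda^{\mu\nu}$ does not couple to $\psi$.
Varying $\lambda^{\mu\nu}$ gives
\begin{equation}
R_{\mu\nu}=4\pi G\,\Delta\chi\,\tau_\mu\tau_\nu ,
\label{lambdaeq}
\end{equation}
where $\Delta$ is the Laplacian of the slices of constant time. Under
$\delta m=\phi\,dt$, equation (\ref{Gamma}) gives
$\delta\Gamma^\rho_{\mu\nu}=\tau_\mu\tau_\nu h^{\rho\sigma}\partial_\sigma\phi$ and so
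$\delta R_{\mu\nu}=\tau_\mu\tau_\nu\Delta\phi$. The corresponding field equation is
\begin{equation}
\Delta\chi=\rho .
\label{chieq}
\end{equation}
Equations (\ref{lambdaeq}) and (\ref{chieq}) give (\ref{NC}). The assertion about
$\psi=\lambda=0$ is clear, because the variation of $S$ with respect to the geometry
then vanishes.

Now let $d=3$ and take a solution of (\ref{NC}) and the matter equations. Modulo local
rotations and boosts, the geometry is described by the unconstrained components
$\bar h_{\mu\nu}$. We must choose $\lambda^{\mu\nu}$ so that (\ref{lambdaeq}) holds and
$F^{\mu\nu}=\delta S/\delta\bar h_{\mu\nu}$ vanishes.

By (\ref{Gamma}), $R_{ij}$ is the Ricci tensor of the spatial metric $\bar h_{ij}$. The
slices are therefore flat, and we may work on a time interval times a ball, with
$\bar h_{ij}=\delta_{ij}$. When $\bar h_{ij}$ has this value, (\ref{Gamma}) gives exactly
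\begin{equation}
R_{0i}=\tfrac12\partial_j\left(\partial_i\bar h_{0j}-\partial_j\bar h_{0i}\right).
\label{R0i}
\end{equation}
We determine $\lambda^{\mu\nu}$ in three steps, shrinking the ball if necessary.

First solve (\ref{chieq}) for $\chi=\lambda^{00}$. Then (\ref{lambdaeq}) holds and
$F^{00}=0$, whatever the other components of $\lambda^{\mu\nu}$ may be.

Second, the Noether identity of the $U(1)$ symmetry, $\partial_\mu F^{0\mu}=0$, shows
that $F^{0i}$ is divergence free. By (\ref{R0i}), a shift of $\lambda^{0i}$ by $\ell^i$
changes $F^{0i}$ by a nonzero multiple of $(\nabla\times\nabla\times\ell)^i$. On a ball
every divergence free field has this form, so we can arrange that $F^{0i}=0$.

Third, the Noether identity of spatial diffeomorphisms now reduces to
$\partial_jF^{ij}=0$. A shift of $\lambda^{ij}$ by $\ell^{ij}$ does not affect
$F^{0\mu}$. By the formula for the linearised Einstein tensor in three dimensions, it
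changes $F^{ij}$ by a nonzero multiple of
\begin{equation}
\varepsilon_{ikl}\,\varepsilon_{jmn}\,\partial_k\partial_m
\left(\ell^{ln}-\delta^{ln}\ell^{pp}\right).
\end{equation}
The tensor in brackets is an arbitrary symmetric tensor. On a ball every symmetric
divergence free tensor has this form, by Beltrami's representation \cite{Gurtin}. So we
can arrange that $F^{ij}=0$.

Each step uses only the Newtonian integral and the Poincar\'e lemma, and so is smooth in
$t$. This completes the proof of Theorem \ref{sharp}.

\subsection{Scope of the Results}

The condition $d\geq3$ is needed. In $2+1$ dimensions the Chern-Simons action of
\cite{PS,BR,HLO} contains one additional one-form $s$, which enters only through
$\tau\wedge ds$. For $\tau=dt$ this is a total derivative. What remains is an action for
the gauge fields alone whose solutions are flat, so it rejects nonharmonic potentials.

The symmetry of $\Phi$ in Theorem \ref{nogo}(a) cannot simply be dropped. The null lift
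of $\N(\Phi)$ is a plane fronted wave, whose polynomial curvature scalars vanish, and one
might expect the same of $\N(\Phi)$ itself. But for $\tau=dt$, with $\varepsilon$ the
inverse volume form, consider the scalar
\begin{equation}
I=\prod_{j=1}^d\varepsilon^{\mu_j\alpha_{j1}\dots\alpha_{jd}}\,
\varepsilon^{\nu_j\beta_{j1}\dots\beta_{jd}}\ \prod_{j=1}^d
\nabla_{\alpha_{1j}}\nabla_{\beta_{1j}}\cdots\nabla_{\alpha_{dj}}\nabla_{\beta_{dj}}
R_{\mu_j\nu_j}.
\end{equation}
On $\N(\Phi)$ each Ricci tensor is proportional to $\tau_\mu\tau_\nu$, so all the
derivatives are spatial, and
\begin{equation}
I=\Big[\det\big(\partial/\partial x_j^i\big)\Big]^{2d}\,
\prod_{j=1}^d\Delta\Phi(t,\mathbf{x}_j)\,\Big|_{\mathbf{x}_1=\dots=\mathbf{x}_d=\mathbf{x}} .
\end{equation}
For $\Phi=\sum_i\exp x^i$ this equals $d!\exp(x^1+\dots+x^d)$. The action
$\int\vol\,uI$, with a single passive scalar $u$, therefore rejects this potential.

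Finally, the action of \cite{HHO} lies outside the class (A)--(C). Its boosts do not
commute, so its extra fields do not form a representation of $H$. Theories in which the
vacuum selects a rest frame also lie outside the class.

\section{Conclusion}

Localising the Galilean symmetry of matter produces Newton-Cartan geometry \cite{BMM},
just as localising the Poincar\'e symmetry produces Riemann-Cartan geometry. We have shown
that the parallel ends at the gravitational action. For $d\geq3$, no local Lagrangian of
the Galilean gauge fields that admits flat spacetime as a solution implies Laplace's
equation. Torsion, an independent connection, higher derivatives and passive matter fields
do not change this.

We have also found what has to be added. In four dimensional spacetime at least ten further
massless components are needed. If there are exactly ten, they form a contravariant
symmetric tensor, and its leading coupling is to the Ricci tensor. With absolute time this
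field content suffices: the action (\ref{minimal}) yields equation (\ref{NC}) for any
localised theory of massive matter. We have taken (\ref{NC}), with the connection
(\ref{Gamma}), as the definition of Newton-Cartan gravity. Further conditions that remove
the Coriolis field would leave the lower bound intact.

The lower bound also holds for twistless and free clocks. We have not determined the optimal
number of fields when the condition $d\tau=0$ must itself follow from the action.

\end{document}
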